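# Hawking evaporation spectra of any Kerr black hole distribution in near-linear time, with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hawking spectra of an extended black hole distribution are usually obtained by sampling it with $N$ black holes and summing their emission at every time and energy. In BlackHawk this takes time and memory quadratic in $N$, with no error estimate. We prove that the total Kerr emission rate, for fields of spin $0,\frac12,1,2$, is holomorphic near the real energy axis and decays exponentially there. Two results follow, for an accuracy $\eta$ and $L$ e-folds of mass. First, the instantaneous spectra of any mass and spin distribution are reproduced at all energies by $O(L\ln^2(1/\eta))$ monochromatic components. Second, if the spins stay away from extremality, the evolving spectra of $N$ black holes at $N_t$ times and $N_E$ energies can be computed in $N+N_tN_E$ operations up to logarithms, instead of $NN_tN_E$. The error bound holds through the final explosions.

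## 1 Introduction

Light primordial black holes (BHs) would reveal themselves by their Hawking radiation [1,2]. Gamma-ray backgrounds, the microwave background and nucleosynthesis all limit their abundance in this way [3]. Formation models predict a spread of masses and spins, so these limits require the spectra of a whole evolving population.

The standard tool is BlackHawk, by Arbey and Auffinger [4]. It replaces the distribution by $N$ BHs and evolves them on a common time grid. Each BH adds about $10^3$ steps to that grid, so the spectra at $N_E$ energies cost of order $N^2N_E$ operations, and the stored trajectories take memory of order $N^2$. The third version of the code adds regular metrics (see [5]). The code FRISBHEE [6] instead evaluates a two-dimensional integral over the population at each time step; see also [7]. To our knowledge, no a priori error bound is known for these methods, and each output costs as many operations as there are sample points.

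Reductions to monochromatic distributions have been used for individual constraints [8,9]. Closest to our first result, Lehmann, Profumo and Yant [10] showed by convexity that finitely many constraints are optimized by as many monochromatic components. A spectrum is a continuum of observables, so their argument gives no bound on the number of components it requires.

Here we obtain such a bound (Theorem 2) and remove the quadratic cost of the time evolution (Theorem 3). Both rest on a regularity estimate for the sum over all Kerr modes (Theorem 1).

Several tools are borrowed. The real radial equation that we use is Hatsuda's [11], and the symmetry behind it is related to work of Whiting and of Casals and Teixeira da Costa [12]. Resonance-free regions near a barrier top, and their proof by complex deformation, are classical [13]. The tree of Chebyshev grids comes from fast multipole methods [14]. What we add is an estimate uniform in all modes and energies, and the two results on distributions. The paper is analytical: we have not implemented the method or evaluated its constants.

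Section 2 sets out the physics and states Theorem 1. Sections 3 and 4 treat the instantaneous and time-dependent spectra. Section 5 counts operations and memory, Section 6 gives other applications, and Section 7 concludes. Theorem 1 is proved in the Appendix.

## 2 Hawking radiation

We set $G_{\rm N}=\hbar=k_{\rm B}=1$, and the speed of light is also $1$.

### 2.1 Black hole distributions

A distribution is any finite positive measure $\mu$ in the mass $M\in[M_{\min},M_{\max}]$ and the dimensionless spin $a=J/M^2\in[0,\bar a]$, where $\bar a<1$. It need not be smooth or factorized. We write
$$L=1+\ln(M_{\max}/M_{\min}),$$
and $0<\eta<1/2$ is the required accuracy. The positive constants $C,c,\gamma,\delta$ depend only on $\bar a$ and on the particle content, and may change from line to line. They never depend on $\mu$, $L$ or $\eta$.

### 2.2 Emission rates

Let $x=ME$. One degree of freedom of spin $s\in\{0,\frac12,1,2\}$ is emitted, per unit time and energy, at the rate
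$$Q_s(x,a)=\frac1{2\pi}\sum_{l,m}\mathcal N_{slm},\qquad \mathcal N_{slm}=\frac{\Gamma_{slm}}{e^{(E-m\Omega)/T}-(-1)^{2s}}. \tag{1}$$
Here $\Gamma_{slm}$ is the greybody factor, $\Omega$ the angular velocity of the horizon and $T$ its temperature. We denote by $Q_s^{(1)}$ the same sum with an extra factor $m$. As in [4], a species of rest mass $E_i$ and multiplicity $g_i$ is emitted at the rate $g_iQ_{s_i}$ for $E>E_i$, and not at all below. There are finitely many species, and at least one is massless.

The primary spectra of a distribution are thus given by
$$S_s[\mu](E)=\int Q_s(ME,a)\,d\mu .$$
We measure errors with the envelope $B(x)=x^\gamma e^{-\gamma x}\le1$.

**Theorem 1.** *For all $x_0>0$ and $a_0\in[0,\bar a]$, the functions $Q_s$ and $Q_s^{(1)}$ extend holomorphically to*
$$|x-x_0|<\frac{\delta x_0}{1+x_0},\qquad |a-a_0|<\frac{\delta}{1+x_0},$$
*and are bounded there by $CB(x_0)$. For real arguments, $Q_s\ge c\,x^Ce^{-Cx}$.*

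We apply Cauchy's inequalities and use $(1+x)^ne^{-\gamma x/2}\le C^{n+1}n!$. After decreasing $\gamma$, this gives
$$\big|\partial_{\ln x}^{\,i}\partial_a^{\,n-i}Q_s\big|\le C^{n+1}(n!)^2B(x), \tag{2}$$
and likewise for $Q_s^{(1)}$.

We call a function *Gevrey* if its derivatives of order $n$ are bounded by $C^{n+1}(n!)^2$. This class is stable under products and composition, under reciprocals and implicit functions with a uniform nondegeneracy bound, and under solving differential equations over bounded intervals. The resulting constants depend only on those of the data [15].

### 2.3 Black hole evolution

The Page equations [2] are $dM/dt=-f/M^2$ and $dJ/dt=-G/M$, with
$$f=\sum_ig_i\int_{ME_i}^\infty xQ_{s_i}\,dx,\qquad G=\sum_ig_i\int_{ME_i}^\infty Q^{(1)}_{s_i}\,dx .$$
Emission stops at $M_{\min}$, which stands for the Planck mass or a remnant mass. With $\xi=\ln(M/M_{\min})$,
$$\frac{da}{d\xi}=F(\xi,a)\equiv\frac{G-2af}{f}. \tag{3}$$
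The massless species ensures $c\le f\le C$. By Eq. (2), $f$, $G$ and $F$ are therefore Gevrey, uniformly in $\xi\in\mathbb R$. The symmetry $m\to-m$ gives $F(\xi,0)=0$.

Theorem 3, and only that theorem, uses the following hypothesis.

**(A)** *The spin does not grow at $a=\bar a$, that is, $F(\xi,\bar a)\ge0$ for all $\xi$.*

It keeps all spins in $[0,\bar a]$. We do not prove it, but it agrees with the known numerical Page factors. Neutrinos, photons and gravitons spin a BH down [2], as does the Standard Model, and scalars do so above $a\simeq0.555$ [16].

## 3 Instantaneous Hawking spectra

**Theorem 2.** *For any distribution $\mu$ there is a positive measure $\nu$, with the same number density and at most $CL\ln^2(1/\eta)$ atoms, such that for all four spins $s$ and all $E>0$,*
$$\big|S_s[\mu](E)-S_s[\nu](E)\big|\le\eta\int B(ME)\,d\mu .$$

The number of components has the same form as for a distribution in mass alone, although $\mu$ is two-dimensional.

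*Proof.* Split the masses into at most $L$ bins $[M_k,eM_k]$. Treat one bin, of total weight $n_k$, and set $y=M_kE$. By Theorem 1, the spectrum of any positive measure of weight $n_k$ on the bin is holomorphic for $|y-y_0|<cy_0/(1+y_0)$. It is bounded there by $Cn_ky_0^\gamma e^{-\gamma y_0}$.

Define the final envelope $B$ with $\gamma/(2e)$ in place of $\gamma$. Outside the range $\eta^C\le y\le C\ln(1/\eta)$, the bound just stated is less than $\frac12\eta n_k\min B(ME)$, where the minimum is over the bin. Nothing more is needed there. Inside the range it is at most $Cn_k\min B(ME)$.

Since $\int(1+y)\,dy/y=O(\ln(1/\eta))$ over this range, we can cover it by $O(\ln(1/\eta))$ intervals, each within a quarter of the radius of a disc of holomorphy. Choose $P$ distinct points in each interval.

The Richter–Tchakaloff theorem [17] states that the integrals of $n$ integrable functions against a finite positive measure are matched by a positive measure with at most $n$ atoms. We use it to match $n_k$ and the four spectra at all chosen points. This takes $O(P\ln(1/\eta))$ atoms in the bin.

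The difference of the two spectra now has $P$ zeros in each interval. Dividing by the corresponding Blaschke factors shows that, on the interval, it is at most $(2/3)^P$ times its maximum on the disc. Taking $P=C\ln(1/\eta)$ and summing over the bins proves the claim. ∎

## 4 Time-dependent Hawking spectra

Let $\mu$ be the distribution at $t=0$, and let $\tau$ be the time a BH takes to reach $M_{\min}$. Then
$$S_s(E,t)=\int_{\tau>t}Q_s\big(M(t)E,a(t)\big)\,d\mu .$$
The integrand varies very rapidly near $\tau=t$, where BHs explode. We shall show that it is smooth on the scale of $\tau-t$, so that a dyadic tree in $\tau$ resolves it.

**Theorem 3.** *Assume (A). For each $t\ge0$ there are at most $CL^2\ln^4(1/\eta)$ BHs $(M_n,a_n)$, independent of $\mu$, and real weights $\omega_n$, independent of $E$ and $s$, such that for all $E>0$,*
$$\Big|S_s(E,t)-\sum_n\omega_nQ_s(M_nE,a_n)\Big|\le\eta\int_{\tau>t}B\big(M(t)E\big)\,d\mu . \tag{4}$$
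*These BHs lie on $O(L^2\ln^2(1/\eta))$ trajectories that do not depend on $t$. If $\mu$ has $N$ atoms, the spectra at $N_t$ times and $N_E$ energies are obtained to this accuracy in*
$$O\Big((N+N_tN_E)\,L^2\big(\ln^4(1/\eta)+\ln N\big)\Big) \tag{5}$$
*operations.*

The proof occupies this section and the next. We measure time in units of $M_{\min}^3$, and use Theorem 1 with $\bar a'=(1+\bar a)/2$ in place of $\bar a$.

### 4.1 Groups of trajectories

Since $F$ is bounded, there is $\Delta_1>0$ such that a trajectory with $a\le\bar a$ keeps $a\le\bar a'$ when continued by $\Delta_1$ in either direction of $\xi$. Fix a small constant $\Delta<\Delta_1/2$, and set $\xi_k=k\Delta$.

A BH with initial $\xi\in[\xi_k,\xi_{k+1})$ is labelled by its spin $\hat a\in[0,\bar a]$ when it reaches $\xi_k$. Its trajectory $a(\xi;\hat a)$ is defined for $-\Delta_1\le\xi\le\xi_k+\Delta_1$.

Solutions of Eq. (3) do not cross. Hence $\int a(\xi;\hat a)\,d\xi$ is a continuous increasing function of $\hat a$, with total increase $O(L)$. We can therefore cut $[0,\bar a]$ into $O(L)$ intervals $I$ whose images $I_\xi=a(\xi;I)$ satisfy
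$$\int|I_\xi|\,d\xi\le\Delta. \tag{6}$$
A pair $(k,I)$ is called a *group*, and $z\in[-1,1]$ is an affine coordinate on $I$. There are $O(L^2)$ groups.

### 4.2 Regularity within a group

We first show that $a(\xi;z)$ is Gevrey, with constants independent of the length of the trajectory.

We have $\partial a/\partial\hat a=\exp\int_{\xi_k}^\xi\partial_aF\,d\xi'$. By Eq. (6), this varies by a bounded factor over $I$. It follows that $|\partial_za|\le C|I_\xi|$.

Fix an order $n$ and a real trajectory, and replace $F$ by its Taylor polynomial of degree $n$ in $a$ about that trajectory. This leaves the first $n$ derivatives in $z$ unchanged. Because $F$ is Gevrey, the polynomial has a bounded second derivative within a complex distance $c/n$ of the trajectory.

Now shift $z$ by a complex amount $z'$ with $|z'|\le c'/n$. The deviation $\varrho(\xi)$ from the real trajectory obeys
$$\frac{d\varrho}{d\xi}=\big(\partial_aF+O(|\varrho|)\big)\varrho .$$
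As long as $|\varrho|\le2|z'\partial_za|$, Eq. (6) gives $\int|\varrho|\,d\xi\le Cc'/n$. For small $c'$ this improves the assumed bound, which therefore holds throughout. Cauchy's inequality yields
$$|\partial_z^na|\le C\,n!\,(n/c')^n\le C^{n+1}(n!)^2.$$
Solving Eq. (3) over short intervals extends this to joint regularity in $(\xi,z)$.

The remaining lifetime is
$$u(\xi,z)=\int_0^\xi\frac{e^{3\xi'}\,d\xi'}{f\big(\xi',a(\xi';z)\big)} .$$
Choose a constant $u_0>0$ so small that $u\ge-u_0/2$ implies $\xi\ge-\Delta_1$. In that range, $Y=e^{-3\xi}(u+u_0)$ lies between two positive constants. It is Gevrey: derivatives in $z$ pass under the integral, and $\partial_\xi Y=1/f-3Y$.

The variable $v=\ln(u+u_0)=3\xi+\ln Y$ satisfies $\partial_\xi v\ge c$. By the implicit function theorem,
$$\xi-v/3\ \text{ and }\ a\ \text{ are Gevrey functions of }(v,z). \tag{7}$$

The lifetimes in the group lie between $\tau_-=\min_zu(\xi_k,z)$ and $\tau_+=\max_zu(\xi_{k+1},z)$. Both $\tau_\pm+u_0$ are comparable to $e^{3\xi_k}$. By Eq. (6), $|u(\xi,z)-u(\xi,z')|\le C\Delta e^{3\xi}$. For small $\Delta$, every trajectory of the group therefore attains $u=\tau_+$ at some $\xi\le\xi_k+\Delta_1$. Thus (7) holds on the whole rectangle $-u_0/2\le u\le\tau_+$, $|z|\le1$.

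### 4.3 Cells and weights

Bisect $[\tau_-,\tau_+]$ repeatedly. Call a dyadic interval $[\tau_1,\tau_2]$ *admissible* at time $t$ if
$$\tau_2-\tau_1\le\tfrac12(\tau_1-t+u_0).$$
The *cells* are the maximal admissible intervals that meet $(t,\infty)$.

Every interval of length at most $u_0/3$ that meets $(t,\infty)$ is admissible. So the cells cover all surviving BHs, and the tree has depth $O(L)$. The parent of a cell is not admissible, so a cell other than the root lies within a bounded multiple of its length from $t$. There are therefore $O(1)$ cells per level.

A group with $t\le(\tau_-+u_0)/2$ has $O(1)$ cells, and a group with $t\ge\tau_+$ has none. The other groups have $e^{3\xi_k}$ comparable to $t$. They correspond to $O(1)$ values of $k$, hence to $O(L)$ groups with $O(L)$ cells each. In total there are $O(L^2)$ cells.

On a cell, $u=\tau-t\ge-u_0/2$, and $u+u_0$ varies by a factor of at most $3/2$. Rescale the cell to $[-1,1]$. Then $v$ is an analytic function of the rescaled $\tau$, with uniformly bounded variation and derivatives. By Eqs. (2) and (7), the kernel
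$$\mathcal K(\tau,z)=Q_s\big(E\,M(\tau-t,z),\,a(\tau-t,z)\big)$$
has derivatives of order $n$ bounded by $C^{n+1}(n!)^2\max B(EM)$, the maximum being over the cell. Since $M$ varies by a bounded factor on the cell, we may replace the maximum by the minimum after decreasing $\gamma$ again.

Interpolate $\mathcal K$ on a $P\times P$ Chebyshev grid, with Lagrange polynomials $\ell_i(\tau)\ell_j(z)$. Apply Jackson's theorem at order $n\simeq c\sqrt P$, and recall that the Lebesgue constant is $O(\ln^2P)$. The interpolation error is then at most $Ce^{-c\sqrt P}\min B(EM)$. We take $P=C\ln^2(1/\eta)$ and define
$$\omega_{ij}=\int_{\text{cell}\,\cap\,\{\tau>t\}}\ell_i(\tau)\,\ell_j(z)\,d\mu , \tag{8}$$
where the integral runs over the BHs of the group.

Integrating the interpolation error against $\mu$ proves Eq. (4). The BHs $(M_n,a_n)$ are the grid points. There are $P^2$ of them per cell, and they lie on $P$ trajectories per group.

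## 5 Computation time and memory usage

We count as one operation an arithmetic step, an evaluation of $Q_s$, or the evaluation of a point, lifetime or label of a trajectory. These single-BH functions do not depend on $\mu$, and direct summation needs the same kind of input.

For a distribution with $N$ atoms, the algorithm has three steps.

1. Find the group, label and lifetime of each atom, and sort each group by lifetime.
2. In each nonempty dyadic interval, store the running sums of the atom weights multiplied by $\ell_i(\tau)\ell_j(z)$.
3. At each output time, list the cells and read off the weights (8) by binary search. Then evaluate the sum in Eq. (4) at each energy.

Step 1 costs $O(N\ln N)$. Each atom belongs to $O(L)$ dyadic intervals, so step 2 takes $O(NLP^2)$ operations and storage. Step 3 costs $O(L^2(\ln N+N_EP^2))$ per output time. Adding these gives Eq. (5) and completes the proof of Theorem 3. ∎

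The table compares the two methods, omitting logarithmic factors.

| | Direct summation [4] | Theorem 3 |
|---|---|---|
| Operations | $NN_tN_E$ | $N+N_tN_E$ |
| Operations for $N_t\propto N$ | $N^2N_E$ | $NN_E$ |
| Working memory for $N_t\propto N$ | $N^2$ | $N$ |

Reading the input and writing the output already take $N+N_tN_E$ steps, so Eq. (5) is optimal up to logarithms. A continuous distribution need not be sampled at all, since it enters only through the moments (8). These moments do not depend on $t$, except in the one cell per group that contains $t$.

## 6 Other applications

**Secondary spectra.** Decay and hadronization act on the primary spectra by a linear map with a nonnegative kernel. The same BHs and weights therefore give the secondary spectra. The error is at most $\eta$ times the secondary spectrum generated by the envelope.

**Relative accuracy.** Suppose that at least a fraction $\eta$ of the emitting BHs satisfy $\eta\le ME\le\ln(1/\eta)$. The lower bound of Theorem 1 shows that the spectrum is then at least $\eta^C$ times their number density. Using $\eta^{C+1}$ in Theorems 2 and 3 gives a relative error $\eta$ at that energy, and changes the cost only by a constant factor.

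**Model-independent constraints.** By Theorem 2, a scan over $CL\ln^2(1/\eta)$ monochromatic components covers the instantaneous spectra of all mass and spin distributions, to accuracy $\eta$. This extends the reduction of [10] to complete spectra.

## 7 Conclusion

The spectra of an arbitrary Kerr population can be obtained from polylogarithmically many BHs, with an error bound valid at all energies. Under hypothesis (A), their time evolution has near-linear rather than quadratic cost. We have kept the physical model of BlackHawk, including its treatment of rest masses, and have not considered other metrics. We have not shown that the powers of the logarithms are optimal. The value of $N$ beyond which the tree is faster in practice must be found by an implementation.

## Appendix: Greybody factors

We prove Theorem 1. Set $M=1$ and
$$\epsilon=2x,\quad b=\sqrt{1-a^2},\quad p=b\epsilon,\quad k=\frac{\epsilon-ma}{b},\quad \sigma=\epsilon+k,\quad j=l+\tfrac12 .$$
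Then $(E-m\Omega)/T=2\pi\sigma$.

Let $\lambda$ be the separation constant in the radial Teukolsky equation [18]. The number $\Lambda=\lambda+(s+\frac12)^2$ is an eigenvalue of the angular operator
$$\mathcal L_m=\mathcal L_m^0+(ax)^2\sin^2\vartheta+2axs\cos\vartheta-2axm ,$$
where $\mathcal L_m^0$ is self-adjoint with simple eigenvalues $j^2$, $l\ge\max(|m|,s)$. For real parameters, the min–max principle gives
$$j^2-a\epsilon(m+s)\le\Lambda\le j^2-a\epsilon(m-s)+\epsilon^2/4. \tag{A1}$$

### A.1 A real radial equation

Put $w=(r-r_+)/(r_+-r_-)$, $z=1+w$ and $D=zw$. For $\psi=D^{s/2}R_s$, the radial Teukolsky equation reads
$$(D\psi_w)_w+\Big[p^2D+pe_3(2w+1)+\mathcal E+\frac{(e_1+e_2)^2}{4w}-\frac{(e_1-e_2)^2}{4z}\Big]\psi=0, \tag{A2}$$
with $(e_1,e_2,e_3)=(\epsilon-is,\,k,\,\epsilon+is)$ and $\mathcal E=pk+\epsilon^2-\Lambda+\frac14$.

Let $\alpha=1-i(e_1+e_3)$ and $\beta=1-i(e_1+e_2)$. The solution that is ingoing at the horizon is
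$$\psi=e^{ipz}w^{-i(e_1+e_2)/2}z^{-i(e_1-e_2)/2}\mathcal F(w),\qquad \mathcal F=\sum_n\frac{c_nw^n}{(\beta)_n},\quad c_0=1 .$$
Substitution gives
$$(n+1)c_{n+1}+\big[n(n+1+2ip-2ie_1)+d\big]c_n+2ip(n-1+\alpha)(n-1+\beta)c_{n-1}=0,$$
where $d=\mathcal E+ip+p(e_1+e_2+e_3)-ie_1(1-ie_1)$.

This recurrence is invariant under $e_2\leftrightarrow e_3$, which exchanges $\alpha$ and $\beta$. Denote the exchanged quantities by a tilde. For ${\rm Re}\,\alpha>{\rm Re}\,\beta>0$, Euler's beta integral gives
$$\tilde{\mathcal F}(w)=\frac{\Gamma(\alpha)}{\Gamma(\beta)\Gamma(\alpha-\beta)}\int_0^1y^{\beta-1}(1-y)^{\alpha-\beta-1}\mathcal F(wy)\,dy .$$
Let $A$ be the coefficient of the incoming wave $e^{-2ipw}w^{\alpha-2+2ie_1}$ in $\mathcal F$ at infinity. This wave dominates when ${\rm Im}\,p>0$, and Watson's lemma at $y=1$ yields
$$\frac{\tilde A}{\Gamma(\alpha)}=(-2ip)^{\beta-\alpha}\frac{A}{\Gamma(\beta)} . \tag{A3}$$
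Both sides are entire in $e_1,e_2,e_3,\mathcal E$ and continue analytically to $p>0$. So Eq. (A3) holds for the physical parameters.

In this normalization, the flux formulas of [18] state that
$$\Gamma_{slm}|A|^2=\frac{\sigma}{2p},\quad 1,\quad \frac{2p}{\sigma},\quad \frac{(2p)^3}{\sigma(\sigma^2+1)}\qquad\text{for } s=0,\ \tfrac12,\ 1,\ 2 .$$
Since $\beta=1-s-i\sigma$, all four cases give
$$\mathcal N=\frac{(2p)^{2s-1}e^{-\pi\sigma}|\Gamma(\beta)|^2}{2\pi|A|^2}, \tag{A4}$$
with the value at $\sigma=0$ defined by continuity.

Now set $\varphi=\sqrt z\,\tilde\psi$ and $q=w/(1+w)$, and let a prime denote the derivative with respect to $\rho=\ln w$. The exchanged equation is a form of Hatsuda's equation [11]:
$$\varphi''+W\varphi=0,\qquad W=\epsilon^2+2pkw+p^2w^2-\Lambda q+(s^2-\tfrac14)q(1-q). \tag{A5}$$
Let $\varphi_-\sim w^{-i\epsilon}$ at $w=0$ and $\varphi_+\sim e^{ipw}w^{-1/2+ik}$ at infinity. Their Wronskian $\mathcal J$ satisfies $|\mathcal J|=2p|\tilde A|$.

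In Eq. (A3) we have $|\Gamma(\alpha)|^2=2\pi\epsilon/\sinh2\pi\epsilon$ and $|(-2ip)^{\beta-\alpha}|^2=(2p)^{-2s}e^{-\pi(k-\epsilon)}$. Eq. (A4) therefore becomes
$$\mathcal N=\frac{e^{-2\pi\sigma}}{1-e^{-4\pi\epsilon}}\,\mathcal T,\qquad \mathcal T=\frac{4\epsilon p}{\mathcal J\mathcal J^*}. \tag{A6}$$
Here $\mathcal J^*$ is the complex conjugate of $\mathcal J$ taken at the conjugate parameters, so Eq. (A6) also defines the analytic continuation in $(\epsilon,a,\Lambda)$. For real parameters $W$ is real and $\mathcal T$ is its transmission probability, so $0<\mathcal T\le1$.

### A.2 Bounds at the horizon and at infinity

Fix a real mode $(\epsilon_0,a_0,\Lambda_0)$, with potential $W_0$. Define
$$h=\epsilon_0+j\ge\tfrac12,\qquad H=h\Big(1+\ln\frac h{\epsilon_0}\Big),\qquad \Sigma=\epsilon_0^2(1+|w|)^2+\frac{j^2|w|}{1+|w|}.$$
Let $\mathcal D(\delta)$ be the polydisc
$$|\epsilon-\epsilon_0|\le\frac{\delta\epsilon_0}{1+\epsilon_0},\qquad|a-a_0|\le\frac{\delta}{1+\epsilon_0},\qquad|\Lambda-\Lambda_0|\le\frac{\delta\epsilon_0h}{1+\epsilon_0}.$$
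Eq. (A1) and the inequality $2\epsilon_0j|w|\le\Sigma$ show that, for $|\arg w|\le1$,
$$|W_0|+|W_0'|+|W_0''|\le C\Sigma,\qquad|W-W_0|\le\frac{C\delta\,\Sigma}{1+\epsilon_0}. \tag{A7}$$

Near the horizon, write $\varphi_-'/\varphi_-=-i\epsilon+\chi$ with $\chi=\sum_{n\ge1}\chi_nw^n$. Then
$$(n-2i\epsilon)\chi_n=-\big[W-\epsilon^2+\chi^2\big]_n,\qquad |n-2i\epsilon|\ge c(1+\epsilon_0),$$
where $[\,\cdot\,]_n$ is the coefficient of $w^n$. Also $|W-\epsilon^2|\le Ch^2|w|$ for $|w|\le\frac12$. In the norm $\|\chi\|=\sum|\chi_n|r^n$, this system is a contraction as long as $r\le r_1\equiv\kappa(1+\epsilon_0)^2/h^2$, with $\kappa$ a small constant. It gives $\|\chi\|\le Ch^2r/(1+\epsilon_0)$. Consequently
$$|\varphi_-|=|w^{-i\epsilon}|\,e^{O(h)}\qquad(|w|\le r_1), \tag{A8}$$
$$\varphi_-'/\varphi_-=-i\epsilon_0\big(1+O(\kappa+\delta)\big)\qquad\big(|w|\le w_*\equiv\kappa\epsilon_0^2/(3h^2)\big). \tag{A9}$$
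We fix $\kappa$ so that the error in Eq. (A9) is below $\frac12$ for small $\delta$.

**Lemma 1.** *On $\mathcal D(\delta)$, $|\mathcal J|\le e^{CH}$.*

*Proof.* Write $\varphi_+=e^{ipw}w^{-1/2+ik}Z$. Then
$$Z_{ww}+2i(p+k/w)Z_w=O(h^2)\,w^{-2}Z .$$
On the ray $\arg w=\pi/4$, $|w|\ge Ch/\epsilon_0$, the Volterra kernel of this equation is $O(1/\epsilon_0)$. Iteration shows that $Z$ is holomorphic in the parameters and that $|Z|+|wZ_w|\le e^{Ch}$. Hence $\varphi_+$ and $\varphi_+'$ are at most $e^{CH}$ at the start of the ray.

The same bound holds for $\varphi_-$ and $\varphi_-'$ at $w_*$, by Eqs. (A8) and (A9). The two points are joined by a path of length $O(H/h)$ in $\rho$, on which $|W|\le Ch^2$. Gronwall's inequality for $|\varphi|+|\varphi'|/h$ completes the proof. ∎

Applied to one mode with $l=s$, Lemma 1 and Eq. (A6) give the lower bound in Theorem 1.

### A.3 Absence of poles

**Lemma 2.** *There is $\delta>0$, the same for all modes, such that $\mathcal J\ne0$ on $\mathcal D(\delta)$. Moreover, there is $K$ such that, for $j\ge K\epsilon_0$, the centre satisfies*
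$$|\mathcal J|^2\ge\epsilon_0\,e^{-Ch}(j/\epsilon_0)^{cj}. \tag{A10}$$

*Proof.* For a solution $\varphi$ and a path $\rho(y)$, put $\Phi(y)=\varphi(\rho(y))$. Integration by parts gives
$$\big[\varphi'\bar\varphi\big]_{y_1}^{y_2}=\int_{y_1}^{y_2}\Big(\frac{|\Phi_y|^2}{\rho_y}-\rho_yW|\Phi|^2\Big)dy . \tag{A11}$$
For a small constant $\theta>0$, we apply to this identity the real-linear map
$$\mathcal R(Z)=-\frac1\theta\,{\rm Im}\frac{Z}{1+i\theta} .$$
Our paths start in $|w|\le w_*$, where $\mathcal R(\varphi_-'\bar\varphi_-)>0$ by Eq. (A9). They end along a ray of small positive angle, on which $\varphi_+$ decays exponentially if $\delta$ is small compared with $\theta$.

*Case 1: $j\ge K\epsilon_0$, with $K$ large.* Write $W_0=\epsilon_0^2+2pkw+p^2w^2-V$. We have $\Lambda_0=j^2(1+O(1/K))$ and $-j^2\le s^2-\frac14\le\frac35j^2$. For real $\rho$ it follows that
$$V\ge\tfrac13j^2q,\qquad|V'|\le3j^2q(1-q),\qquad V'\ge\tfrac13j^2q(1-q)\ \text{ if }\rho\le0 .$$

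Take $\rho=y+i\theta v(y)$ for $y\ge y_*=\ln w_*$. With $R=144/\kappa$, the continuous function $v$ equals $-R$ for $y\le-2R$, equals $0$ on $[0,4]$, equals $1$ for $y\ge6$, and has slope $\frac12$ in between. Then
$$\mathcal R(1/\rho_y)=1+v_y+O(\theta),\qquad \mathcal R(-\rho_yW_0)=\mathcal M+O(\theta\Sigma),$$
where
$$\mathcal M=(1-v_y)V-vV'-(1-v_y)\epsilon_0^2+2pkw\,(v_y-1+v)+p^2w^2(v_y-1+2v).$$

We bound these terms in turn.

- The first two terms add up to at least $j^2q/12$ everywhere.
- For $y\le-2R$, we have $-vV'\ge Rj^2q/6\ge\epsilon_0^2$, because $j^2q\ge\kappa\epsilon_0^2/24$ when $y\ge y_*$. This absorbs the third term. For $y\ge-2R$, the third term is $O(j^2q/K^2)$.
- The last two terms are $O(j^2q/K)$ for $y\le6$. For $y\ge6$ they equal $p^2w^2$.

Thus $\mathcal M\ge c\Sigma$ for large $K$. Choose $\theta$ small, and then $\delta$ small. By Eq. (A7), $\mathcal R$ of the integrand in Eq. (A11) is at least $c(|\Phi_y|^2+\Sigma|\Phi|^2)$.

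Let $I_-(y)$ be the integral of $|\Phi_y|^2+\Sigma|\Phi|^2$ over $[y_*,y]$ for $\varphi_-$. Let $I_+(y)$ be the integral over $[y,\infty)$ for $\varphi_+$. Eq. (A11) gives
$$\mathcal R(\varphi_-'\bar\varphi_-)\ge cI_-,\qquad\mathcal R(\varphi_+'\bar\varphi_+)\le-cI_+ .$$
Therefore
$$|\mathcal J|=|\varphi_-\varphi_+|\,\Big|\frac{\varphi_-'}{\varphi_-}-\frac{\varphi_+'}{\varphi_+}\Big|\ge c\,|\varphi_-\varphi_+|\Big(\frac{I_-}{|\varphi_-|^2}+\frac{I_+}{|\varphi_+|^2}\Big)\ge c\sqrt{I_-I_+}>0 .$$

To obtain Eq. (A10), take the parameters at the centre and evaluate this at $y_2=\ln(j/\epsilon_0)$. Eq. (A8), on the interval $[\ln r_1-1,\ln r_1]$, gives $I_-(0)\ge e^{-Ch}$. For $y\ge0$,
$$I_-\le C|\Phi\Phi_y|\le\frac Cj\frac{dI_-}{dy},$$
so $I_-(y_2)\ge e^{-Ch}(j/\epsilon_0)^{cj}$.

On the real axis ${\rm Im}(\varphi_+'\bar\varphi_+)=p$, so $|\varphi_+|^2+|\varphi_+'|^2\ge2p$. Near $y_2$ we have $|W|\le Ch^2$, and Gronwall's inequality gives $I_+(y_2)\ge\epsilon_0e^{-Ch}$. This proves Eq. (A10).

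*Case 2: $j\le K\epsilon_0$ and $\epsilon_0\ge\epsilon_1$, with $\epsilon_1$ large.* Let $\zeta=\ln(1+w)$. Then
$$\frac{W_0}q=\epsilon_0^2U-\Lambda_0+(s^2-\tfrac14)e^{-\zeta},\qquad U=(1+w)\Big(\frac1w+\frac{2pk}{\epsilon_0^2}+b^2w\Big).$$
The coefficients of $U$ lie in a compact set, and $U_{ww}=2/w^3+2b^2>0$. So $U$ has a unique nondegenerate minimum, at a point $\zeta=y_0$ in a fixed compact subset of $(0,\infty)$.

Take the path $\zeta=y+i\theta\min(y-y_0,R')$, with $R'$ a large constant. It starts from a small fixed $y>0$, at which $|w|\le w_*$. Since $\rho_y=\zeta_y/q$, the integrand in Eq. (A11) is
$$\frac q{\zeta_y}|\Phi_y|^2-\zeta_y\frac Wq|\Phi|^2 .$$

For $y\le y_0+R'$ we have $\zeta_y=1+i\theta$, so the real constant $\Lambda_0$ drops out exactly. We find
$$\mathcal R(q/\zeta_y)=2(1-e^{-y})-(y-y_0)e^{-y}+O(\theta)\ge c,$$
$$\mathcal R(-\zeta_yW_0/q)=\epsilon_0^2\big[(y-y_0)U_\zeta(y)+O(\theta(y-y_0)^2)\big]+O(1)\ge c\epsilon_0^2(y-y_0)^2-C .$$

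For $y\ge y_0+R'$ we have $\zeta_y=1$ and $W_0/q=p^2e^{2\zeta}(1+O(e^{-y}))$. Hence
$$\mathcal R(q)=1-(1+R')e^{-y}+O(\theta)\ge c,$$
$$\mathcal R(-W_0/q)=p^2e^{2y}\big[2R'-1+O(R'e^{-y})+O(\theta)\big]\ge c\epsilon_0^2e^{2y}.$$
Here we chose $R'$ first and then $\theta$.

Suppose that $\mathcal J=0$. Then $\varphi_-$ is proportional to $\varphi_+$. Eq. (A11) on the whole path, together with Eq. (A7), gives
$$\int\Big(|\Phi_y|^2+\epsilon_0^2\min\{(y-y_0)^2,1\}\,e^{2y}|\Phi|^2\Big)dy\le C(1+\delta\epsilon_0)\int e^{2y}|\Phi|^2dy .$$
By the uncertainty inequality near $y_0$, the left side is at least $c\epsilon_0\int e^{2y}|\Phi|^2dy$. This is a contradiction for large $\epsilon_1$ and small $\delta$.

*Case 3: $j\le K\epsilon_0\le K\epsilon_1$.* Only finitely many $(l,m)$ occur, and the centres lie in a compact set. On that set $|\mathcal J|^2\ge4\epsilon p>0$, so continuity gives a uniform $\delta$. ∎

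### A.4 Decay for real parameters

**Lemma 3.** *Every real mode satisfies $\mathcal N\le Ce^{-\gamma H}$.*

*Proof.* We drop the index $0$. For $j\ge K\epsilon$, Eqs. (A6) and (A10) give $\mathcal N\le e^{Ch}(\epsilon/j)^{cj}$. This proves the claim when $j\ge K'\epsilon$, for a large enough $K'$.

Now let $j\le K'\epsilon$, so that $H$ is comparable to $\epsilon$ and $\mathcal N\le Ce^{-2\pi\sigma}\mathcal T$. The bound $\mathcal T\le1$ suffices if $\epsilon$ is bounded, or if $\sigma\ge c_1\epsilon$. The constant $c_1\le\frac12$ is chosen below.

There remain the modes with large $\epsilon$ and $\sigma<c_1\epsilon$, which include the superradiant ones. For these, $ma=\epsilon(1+b)-b\sigma\ge\epsilon$. Eq. (A1) then gives
$$\Lambda\ge(1-\bar a)m^2-2\epsilon\ge c\epsilon^2 .$$

Put $k'=k-2c_1\epsilon$, so that $k'<-\epsilon$. The polynomial $\Pi(w)=\epsilon^2+2pk'w+p^2w^2$ is negative on an interval contained in a fixed compact subset of $(0,\infty)$. For small $c_1$ we have $\Lambda q\ge4c_1p\epsilon w$ on that interval, and hence $W\le\Pi+O(1)$. The barrier action therefore satisfies
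$$\mathcal S\equiv\int_{W<0}\sqrt{-W}\,d\rho\ \ge\int_{\Pi<0}\sqrt{-\Pi}\,\frac{dw}w-O(1)=\pi(2c_1\epsilon-\sigma)-O(1).$$

We now use the tunnelling estimate
$$\mathcal T\le\exp\big(-2\mathcal S+O(\epsilon^{2/3})\big), \tag{A12}$$
which gives $\mathcal N\le\exp(-4\pi c_1\epsilon+O(\epsilon^{2/3}))$, as required.

To check Eq. (A12), note that $W$ is convex in $w$ for large $\epsilon$, so there is a single barrier. On a fixed compact range of $\rho$ containing it, set $\omega^2=|W|+\epsilon^{4/3}$. Then $|\omega'|/\omega\le C\epsilon^{2/3}$.

- Where $W\ge0$, the logarithmic derivative of $|\varphi'|^2+\omega^2|\varphi|^2$ is $O(\epsilon^{2/3})$.
- In the barrier, take the solution that enters with $\varphi=1$ and $\varphi'=0$. It has $\varphi,\varphi'\ge0$, and $X=\varphi'+\omega\varphi$ obeys $X'\ge(\omega-C\epsilon^{2/3})X$.
- Outside the compact range, the energy changes by a bounded factor. On the left, $W$ is comparable to $\epsilon^2$ and has total variation $O(\epsilon^2)$. On the right, the same holds for the potential $(W+\frac14)/w^2$ of $\sqrt w\,\varphi$ in the variable $w$.

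The full transfer matrix, in flux-normalized bases, thus has norm at least $\exp(\mathcal S-O(\epsilon^{2/3}))$. Its norm is also at most $2/\sqrt{\mathcal T}$. This proves Eq. (A12). ∎

### A.5 Sum over the modes

By Lemmas 1 and 2, $CH-\ln|\mathcal J|$ is nonnegative and pluriharmonic on $\mathcal D(\delta)$. At the centre it is $O(H)$, because $|\mathcal J|^2\ge4\epsilon_0p\ge e^{-CH}$.

Let $0<\kappa'\le\frac12$. By Harnack's inequality, $\ln|\mathcal J|$ and $\ln|\mathcal J^*|$ differ from their central values by $O(\kappa'H)$ on $\mathcal D(\kappa'\delta)$. The explicit factors in Eq. (A6) change by $e^{O(\kappa'h)}$. For small $\kappa'$, Lemma 3 then gives
$$|\mathcal N(\epsilon,a,\Lambda)|\le Ce^{-\gamma H/2}\quad\text{on }\mathcal D(\kappa'\delta). \tag{A13}$$

Individual angular eigenvalues may have branch points at complex $ax$, so we sum them in clusters. Let $(x,a)$ range over the neighbourhood of Theorem 1, with a constant $\delta'\ll\kappa'\delta$. The operator $\mathcal L_m$ differs from its self-adjoint central value by an operator of norm at most
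$$r_m=C\delta'\,\frac{\epsilon_0(\epsilon_0+|m|+s)}{1+\epsilon_0}.$$
Its spectrum therefore lies in the discs of radius $r_m$ about the real eigenvalues. Each connected component of their union contains as many eigenvalues as centres, counted with multiplicity [19].

Since $|m|+s\le2j$, Eq. (A13) holds on the discs of twice this radius. By Eq. (A1), consecutive centres are at least $2j-C(1+\epsilon_0)^2$ apart, while $2r_m\le C\delta'(\epsilon_0+j)$. Each component thus contains at most $C(1+\epsilon_0)^2$ centres.

The sum of $\mathcal N$ over the eigenvalues in one component is the trace of a Riesz integral of $\mathcal L_m$. It is therefore holomorphic in $(x,a)$. Using $H\ge h+\frac12\max\{0,\ln(1/2\epsilon_0)\}$, we obtain
$$|Q_s|+|Q_s^{(1)}|\le C(1+\epsilon_0)^2\sum_{l,m}(1+|m|)\,e^{-\gamma H/2}\le Cx_0^{\gamma'}e^{-\gamma'x_0}$$
for some $\gamma'>0$. The series converges uniformly, so its sum is holomorphic. This proves Theorem 1. ∎
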